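\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\h}[1]{\widehat{#1}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}

\begin{document}

\subjclass[2020]{32E20, 32E30, 32U05, 46J10}
\title[Hulls without discs in the least dimension]{Rationally convex
embeddings whose polynomial hulls contain no analytic discs, in the least
possible dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

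\begin{abstract}
It is shown that for $N\geq 2$, each uncountable compact subset of $\R^N$,
and each uncountable compact metrizable space of dimension less than $N$, is
homeomorphic to a rationally convex set $X$ in $\C^N$ such that $R(X)=C(X)$
while the polynomial hull of $X$ is nontrivial and contains no analytic
discs. This removes all four of the extra dimensions in a theorem of Izzo,
and both bounds are sharp. In particular, there are Cantor sets, arcs, and
simple closed curves in $\C^2$ whose polynomial hulls are nontrivial and
contain no analytic discs. This answers a question of Izzo and disproves a
conjecture made by Wermer in 1954. For $N\geq 3$, the same spaces are also
embedded in $\C^N$ so that their polynomial and rational hulls are equal,
nontrivial, and without analytic discs.
\end{abstract}

\maketitle

\section{Introduction}

The search for topological conditions under which a rationally convex set is
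polynomially convex goes back to Gabriel Stolzenberg \cite{Stol1}. Alexander
Izzo \cite[Theorem~1.1]{IzzoT} proved that for uncountable sets there is no
such condition. He embedded an arbitrary uncountable compact set
$K\subset\R^n$ in $\C^{n+3}$ as a set $X$ with $R(X)=C(X)$ and $\h X\neq X$,
and he embedded it in $\C^{n+4}$ so that moreover $\h X$ contains no analytic
discs. He also embedded $K$ in $\C^{n+4}$ so that the polynomial and rational
hulls are equal, nontrivial, and without discs \cite[Theorem~1.2]{IzzoT}.
(A hull of $X$ is called \emph{nontrivial} when it differs from $X$.) For a
space of covering dimension $d$, these results give hulls without discs in
$\C^{2d+5}$.

We will determine how many dimensions the first of these theorems really
needs. The number $n+4$ can be replaced by $\max\{n,2\}$, the number $2d+5$
can be replaced by $\max\{d+1,2\}$, and no further reduction is possible.

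The main difficulty is in $\C^2$. Hulls without analytic discs have been
known there since the example of Stolzenberg \cite{Stol0}, and Cantor sets
with nontrivial hull since that of Walter Rudin \cite{Rudin}. A rationally
convex Cantor set with nontrivial hull was found by Anatoli Vitushkin
\cite{Vit}. But the known Cantor sets whose hulls are nontrivial and contain
no discs, due to Izzo \cite{IzzoS} and to Izzo and Norman Levenberg
\cite{IzzoL}, lie in $\C^3$. Izzo \cite{IzzoA}, in work he credits in part to
Lee Stout, later obtained arcs and simple closed curves of this kind in
$\C^3$, and he recorded the case of $\C^2$ as open. For curves the problem is
much older. As recounted in \cite[Section~1]{IzzoS}, John Wermer
\cite{Wermer54} conjectured that $P(X)=C(X)$ for every simple closed curve $X$
in $\C^2$ that does not bound a piece of an analytic variety. We will see that
this is false.

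Here are our main results.

\begin{theorem}\label{main1}
Let $N\geq 2$, and let $K$ be an uncountable compact metrizable space that
either embeds in $\R^N$ or has covering dimension at most $N-1$. Then $K$ is
homeomorphic to a rationally convex set $X\subset\C^N$ such that $R(X)=C(X)$
and such that $\h X$ is nontrivial and contains no analytic discs.
\end{theorem}

\begin{theorem}\label{main2}
Let $N\geq 3$, and let $K$ be as in Theorem~\ref{main1}. Then $K$ is
homeomorphic to a set $X\subset\C^N$ whose polynomial and rational hulls are
equal, are nontrivial, and contain no analytic discs.
\end{theorem}

\begin{corollary}\label{curves}
There are a rationally convex arc and a rationally convex simple closed curve
in $\C^2$ whose polynomial hulls are nontrivial and contain no analytic discs.
\end{corollary}

A bounded analytic variety with boundary in $X$ lies in $\h X$, and
$P(X)=C(X)$ implies $\h X=X$. So the curve in Corollary~\ref{curves} is a
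counterexample to Wermer's conjecture. Theorem~\ref{main1} is sharp in each of
its two cases, even if the condition on discs is dropped. We do not know
whether Theorem~\ref{main2} holds for $N=2$.

As in \cite{IzzoT}, the whole of the nontrivial hull will come from a Cantor
set. For Theorem~\ref{main1} we use the following one.

\begin{theorem}\label{cantor}
There is a pluripolar Cantor set $Y\subset\C^2$ of Hausdorff dimension one
such that $R(Y)=C(Y)$ and such that $\h Y$ is nontrivial and contains no
analytic discs.
\end{theorem}

To prove Theorem~\ref{cantor} we first construct a \emph{pluripolar}, totally
disconnected set with nontrivial hull, by iterating a self-map of an annulus.
The use of annulus-valued functions to separate parts of a circle comes from
the work of Ronald Douglas and Rudin \cite{DR}. We then destroy discs by
adding small square roots to a coordinate. This device is Wermer's
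\cite{Wermer82}, after an idea of Brian Cole, and it also underlies
\cite{IzzoL}. In those papers the square roots occupy a new coordinate.
Pluripolarity is what lets us control the hull when they are added to a
coordinate already in use. (For pluripolarity in Wermer's own example, see
\cite{Lev}.)

To pass from a Cantor set to a general space without raising the dimension, we
attach an infinite polygonal tree to the Cantor set and place the space in a
thin tube around the tree. The closest earlier result of this kind is the
theorem on arcs and curves through Cantor sets in
\cite[Theorem~1.3]{IzzoA}, which is proved by a different method.

Section~\ref{prelim} collects notation and standard facts.
Theorem~\ref{cantor} is proved in Section~\ref{seccantor}.
Section~\ref{secgeneral} contains the passage to general spaces, and
Theorems~\ref{main1} and~\ref{main2} are deduced in Section~\ref{secproofs}.
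In Section~\ref{secsharp} we prove that Theorem~\ref{main1} is sharp and
mention some problems that remain.

\section{Preliminaries}\label{prelim}

Let $E\subset\C^N$ be compact, and write $\|f\|_E=\sup_E|f|$. The
\emph{polynomial hull} $\h E$ consists of the points $x$ with
$|p(x)|\leq\|p\|_E$ for every polynomial $p$. The \emph{rational hull}
$h_r(E)\subset\h E$ consists of the points $x$ with $p(x)\in p(E)$ for every
polynomial $p$. The set $E$ is \emph{polynomially} or \emph{rationally convex}
if it equals the corresponding hull. The closures in $C(E)$ of the polynomials
and of the rational functions with poles off $E$ are written $P(E)$ and
$R(E)$. Their maximal ideal spaces are $\h E$ and $h_r(E)$. In particular,
$R(E)=C(E)$ implies rational convexity. Each $x\in\h E$ has a
\emph{representing measure}, a probability measure $\mu$ on $E$ with
$p(x)=\int p\,d\mu$ for all polynomials $p$. An \emph{analytic disc} is the
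image of the open unit disc $D$ under an injective holomorphic map. A set is
\emph{pluripolar} if it lies in $\{u=-\infty\}$ for some plurisubharmonic
function $u\not\equiv-\infty$ on $\C^N$.

Besides textbook results on uniform algebras \cite{Gamelin,Stout}, planar
potential theory \cite{Ransford}, and dimension theory \cite{Eng}, we will use
the following facts.

\begin{enumerate}
\item[(F1)] The set $\h E$ has a basis of compact polynomially convex
neighborhoods and a basis of Stein open neighborhoods. Consequently, if
$E_j\to E$ in the Hausdorff metric, $x_j\in\h E_j$, and $x_j\to x$, then
$x\in\h E$.
\item[(F2)] If $u$ is plurisubharmonic on $\C^N$, then $u\leq\max_E u$ on
$\h E$ \cite[Theorem~4.3.4]{Hor}.
\item[(F3)] Locally pluripolar sets are pluripolar \cite{Jos}, and so are
countable unions of pluripolar sets.
\item[(F4)] Let $\mathscr F$ be a family of real-valued functions in $P(E)$. If
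$f\in C(E)$ and $f|E'\in P(E')$ for each common level set $E'$ of
$\mathscr F$, then $f\in P(E)$. This follows from Bishop's antisymmetric
decomposition \cite[Chapter~II]{Gamelin}.
\item[(F5)] If $E$ is totally disconnected and $x\in\h E\setminus E$, then $E$
contains a Cantor set whose polynomial hull contains $x$, namely its largest
perfect subset \cite[Lemma~4.2]{IzzoS}.
\end{enumerate}

\section{Proof of Theorem~\ref{cantor}}\label{seccantor}

Let $\mathscr K$ be the space of nonempty compact subsets of $\C^2$. It is
complete in the Hausdorff metric.

\begin{definition}
A set in $\mathscr K$ is \emph{small} if it is pluripolar and has Hausdorff
dimension at most one. We denote by $\mathscr S$ the collection of small,
totally disconnected sets $E\in\mathscr K$ with $0\in\h E\setminus E$.
\end{definition}

We will show that $\mathscr S$ is a nonempty Baire space, and that the hull of
a generic member of $\mathscr S$ contains no analytic discs.

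\begin{lemma}\label{gdelta}
The small sets form a $G_\delta$ in $\mathscr K$, and so does $\mathscr S$.
\end{lemma}

\begin{proof}
For $m\geq1$, consider the sets $E$ for which there is a plurisubharmonic
function $u_m$ on $\C^2$ with
\[
u_m\leq 0\ \text{on }\{|z|\leq m\},\qquad
\int_{|z|<1}|u_m|<2^{-m},\qquad u_m<-1\ \text{on }E.
\]
These form an open subset of $\mathscr K$, by upper semicontinuity. A
pluripolar set satisfies the condition for every $m$: subtract a constant from
a function that is $-\infty$ on it, and multiply by a small positive number.
Conversely, if $E$ satisfies the condition for every $m$, then $\sum u_m$ is
plurisubharmonic, is not identically $-\infty$, and equals $-\infty$ on $E$.

Next, $E$ has Hausdorff dimension at most one if and only if for every $m$ it
has a finite open cover $\{V_i\}$ with $\sum(\diam V_i)^{1+1/m}<1/m$. It is
totally disconnected if and only if for every $m$ it has a finite cover by
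disjoint open sets of diameter less than $1/m$. For fixed $m$ both conditions
are open. Finally, the condition $0\notin E$ is open, and the condition
$0\in\h E$ is closed by (F1).
\end{proof}

We now construct a member of $\mathscr S$. Let $R=e^{\pi/2}$, and let $A$ be
the annulus $\{1/R<|\zeta|<R\}$. The function
\[
c(\lambda)=\exp\Bigl(i\Log\frac{1+\lambda}{1-\lambda}\Bigr)
\]
is holomorphic near $\overline D\setminus\{\pm1\}$, maps $D$ into $A$, and has
$c(0)=1$. It takes the open upper semicircle to the inner circle of
$\partial A$ and the open lower semicircle to the outer one. Every subarc of
either semicircle that ends at $1$ or $-1$ is mapped onto a full circle. On
the semicircles, $|c'(\lambda)|=2|c(\lambda)|/|1-\lambda^2|\geq1/R$.

The function $\zeta+1/\zeta$ maps $A$ onto the interior of an ellipse, maps
each circle of $\partial A$ onto the ellipse, and has no critical points on
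$\partial A$. Compose it with a Riemann map onto $D$ that sends $2$ to $0$.
(The Riemann map extends conformally across the ellipse.) A high power of the
composition is a function $\phi$, holomorphic near $\overline A$, that maps
$A$ into $D$, maps each circle of $\partial A$ onto $\partial D$, vanishes at
$1$, and has $|\phi'|\geq 2R$ on $\partial A$. Set
\[
g=c\circ\phi,\qquad S=\{\zeta\in\partial A:\phi(\zeta)=\pm1\}.
\]
Then $S$ is finite, $g$ is holomorphic near $\overline A\setminus S$, and the
following hold.
\begin{enumerate}
\item[(a)] $g(A)\subset A$ and $g(1)=1$.
\item[(b)] $g(\partial A\setminus S)\subset\partial A$, and $|g'|\geq2$ on
$\partial A\setminus S$.
\item[(c)] If $I$ is either circle of $\partial A$, then $g(I\setminus S)$
meets both circles.
\item[(d)] If a nondegenerate arc $I\subset\partial A$ meets $S$, then
$g(I\setminus S)$ contains a full circle.
\end{enumerate}
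We write $g^k$ for the $k$th iterate of $g$. Let
\[
W=\{(w_k)_{k\geq0}: \text{for all $k$, }w_k\in\partial A,\text{ and
either }w_k\in S\text{ or }w_{k+1}=g(w_k)\}.
\]
Since $g$ is continuous off the closed set $S$, the space $W$ is compact in
the product topology.

\begin{lemma}\label{totdisc}
The space $W$ is totally disconnected.
\end{lemma}

\begin{proof}
Let $C$ be a component of $W$, and let $C_k$ be its $k$th coordinate
projection. Each $C_k$ is compact and connected, and
$g(C_k\setminus S)\subset C_{k+1}$. By (c), no $C_k$ is a full circle. So each
is a point or an arc. Suppose that $C_k$ is a nondegenerate arc. By (d) it
misses $S$. Thus $g$ is a locally injective map of the arc $C_k$ into the arc
$C_{k+1}$, and hence is injective. By (b), $C_{k+1}$ is at least twice as long
as $C_k$. Repeating this yields arcs in $\partial A$ of unbounded length, which
is absurd. So every $C_k$ is a point.
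\end{proof}

Let $W_n\subset\C^{n+1}$ be the image of $W$ under
$w\mapsto(w_0,\ldots,w_n)$.

\begin{lemma}\label{finite}
The point $(1,\ldots,1)$ lies in $\h W_n$. Moreover, $W_n$ is covered by
countably many sets $\gamma(I)$, where $I\subset\partial A$ is a compact arc
and $\gamma$ is a holomorphic map from a neighborhood of $I$ into $\C^{n+1}$.
\end{lemma}

\begin{proof}
By (b), each point has at most countably many preimages under $g$ in
$\partial A\setminus S$. Hence the set $S_m$ of points of $\partial A$ whose
orbit reaches $S$ in fewer than $m$ steps is countable. (Here
$S_0=\emptyset$ and $S_1=S$.) The set $\partial A\setminus S_m$ is open in
$\partial A$, and $g,\ldots,g^m$ extend holomorphically across it.

For a polynomial $p$, the function $p(\zeta,g(\zeta),\ldots,g^n(\zeta))$ is
bounded and holomorphic on $A$. At each point of $\partial A\setminus S_n$ it
has a limit belonging to $p(W_n)$. The maximum principle for bounded functions
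permits a countable exceptional set on the boundary. Evaluating at $\zeta=1$
therefore gives $|p(1,\ldots,1)|\leq\|p\|_{W_n}$.

Given $w\in W_n$, let $j\in\{0,\ldots,n\}$ be least such that $w_k\notin S$
for $j\leq k<n$. Then $w_j\in\partial A\setminus S_{n-j}$ and
$w=\gamma(w_j)$, where
\[
\gamma(\zeta)=\bigl(w_0,\ldots,w_{j-1},\zeta,g(\zeta),\ldots,
g^{n-j}(\zeta)\bigr).
\]
If $j>0$, then $w_{j-1}\in S$, and each earlier $w_k$ lies in $S$ or is a
preimage of $w_{k+1}$. So only countably many maps $\gamma$ occur. Since
$\partial A\setminus S_{n-j}$ is a countable union of compact arcs, the lemma
follows.
\end{proof}

\begin{prop}\label{nonempty}
The collection $\mathscr S$ is nonempty.
\end{prop}

\begin{proof}
Let $\mathscr V$ be the Banach space of absolutely summable sequences
$v=(v_k)_{k\geq0}$ in $\C^2$, and let $\mathscr V_0$ be the dense subspace of
finitely supported sequences. Let $W^*=W\cup\{(1,1,\ldots)\}$, and define the
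continuous map
\[
F_v:W^*\to\C^2,\qquad F_v(w)=\sum_{k\geq0}(w_k-1)v_k.
\]
It depends continuously on $v$ in the supremum norm. For $v\in\mathscr V_0$,
the set $F_v(W)$ is an affine image of some $W_n$. By Lemma~\ref{finite}, its
hull contains $0$, and it is covered by countably many rectifiable curves, each
lying in a local complex curve. So it is small, by (F3). It follows from (F1)
that $0\in\h{F_v(W)}$ for all $v\in\mathscr V$, and from Lemma~\ref{gdelta}
that $F_v(W)$ is small for all $v$ in a dense $G_\delta$.

For $j\geq0$ and $m\geq1$, let $\mathscr O_{j,m}$ be the set of $v$ such that
$F_v(w)\neq F_v(w')$ whenever $w,w'\in W^*$ and $|w_j-w_j'|\geq1/m$. By
compactness it is open. To see that it is dense, take $v\in\mathscr V_0$ and
vary only $v_j$. The values of $v_j$ to be avoided have the form
\[
-\sum_{k\neq j}\frac{w_k-w_k'}{w_j-w_j'}\,v_k .
\]
The sum is finite. By Lemma~\ref{finite}, these values lie in countably many
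smooth images of subsets of $\R^2$, so they form a null set in $\C^2$. This
proves density.

By Baire's theorem, there is a $v$ in all the sets $\mathscr O_{j,m}$ for
which $F_v(W)$ is small. Then $F_v$ is injective on $W^*$. Hence
$0=F_v(1,1,\ldots)\notin F_v(W)$, and $F_v(W)$ is totally disconnected by
Lemma~\ref{totdisc}. Thus $F_v(W)\in\mathscr S$.
\end{proof}

We turn to the removal of discs. The next lemma says that the graphs contained
in a pluripolar set have few slopes.

\begin{lemma}\label{slopes}
Let $v\not\equiv-\infty$ be plurisubharmonic on $\C^2$. Let $\mathscr G$ be a
uniformly bounded family of holomorphic functions on $\{|s|<\rho\}$ that is
compact for locally uniform convergence. Suppose that
$v(s,f(s))\equiv-\infty$ for each $f\in\mathscr G$. Then the compact set
$\{f'(0):f\in\mathscr G\}$ has area zero.
\end{lemma}

\begin{proof}
Suppose not, and let $\lambda$ be normalized area measure on this set. A
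continuous surjection of compact metric spaces induces a surjection of
probability measures. So $\lambda$ is the image, under $f\mapsto f'(0)$, of a
probability measure $\nu$ on $\mathscr G$. Let $M$ be a bound for
$\mathscr G$, and set
\[
I(s)=\iint\log\frac{2M}{|f(s)-\tilde f(s)|}\,d\nu(f)\,d\nu(\tilde f).
\]
For almost every $s$ we have $v(s,\cdot)\not\equiv-\infty$, and then the
compact set $\{f(s):f\in\mathscr G\}$ is polar. Every probability measure on a
compact polar set has infinite logarithmic energy. Hence $I(s)=+\infty$ almost
everywhere.

Now let $k$ be holomorphic with $|k|\leq1$ on $\{|s|<\rho\}$. By Cauchy's
estimate there is an $s_0$ with $|s_0|=\rho/4$ and
$|k(s_0)|\geq\rho|k'(0)|/4$. Since $\log|k|$ is subharmonic and nonpositive,
integration with respect to area gives
\[
\int_{|s|<\rho/4}\log\frac1{|k|}
\leq\int_{|s-s_0|<\rho/2}\log\frac1{|k|}
\leq\frac{\pi\rho^2}{4}\log\frac{4}{\rho|k'(0)|}.
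\]
Applying this to $k=(f-\tilde f)/2M$ and using Tonelli's theorem, we get
\[
\int_{|s|<\rho/4}I\leq\frac{\pi\rho^2}{4}
\iint\log\frac{8M}{\rho|t-\tilde t|}\,d\lambda(t)\,d\lambda(\tilde t)<\infty,
\]
a contradiction.
\end{proof}

\begin{prop}\label{nowheredense}
Let $\Delta\subset\C$ be an open disc. The sets $E\in\mathscr S$ such that
$\h E$ contains the graph $\{(z,h(z)):z\in\Delta\}$ of a holomorphic function
form a closed, nowhere dense subset of $\mathscr S$.
\end{prop}

\begin{proof}
The subset is closed by Montel's theorem and (F1). Let $\Delta$ have center
$a$ and radius $\rho^2$, and put $\Pi(s,w)=(a+s^2,w)$. For every
$E\in\mathscr K$ we have
\begin{equation}\label{pullback}
\Pi^{-1}(\h E)\subset\h{\Pi^{-1}(E)}.
\end{equation}
Indeed, let $q$ be a polynomial with $|q|\leq1$ on $\Pi^{-1}(E)$. The sum and
the product of $q(s,w)^k$ and $q(-s,w)^k$ are polynomials in $\Pi(s,w)$. So
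they are bounded on $\Pi^{-1}(\h E)$ by $2$ and $1$ respectively. Hence
$|q|^k\leq3$ there for all $k$, and \eqref{pullback} follows.

Fix $E\in\mathscr S$, and for $t\in\C$ let
\[
E_t=\{(a+s^2,\,w+ts):(s,w)\in\Pi^{-1}(E)\}.
\]
This compact set depends continuously on $t$, and $E_0=E$. Over $z=a$ it
agrees with $E$. Over a disc not containing $a$, it is the union of the images
of the corresponding part of $E$ under the two biholomorphic maps
$(z,w)\mapsto(z,w\pm t\sqrt{z-a})$. Thus $E_t$ is a countable union of small,
totally disconnected compact sets. By (F3) and the countable sum theorem for
dimension zero, $E_t$ is small and totally disconnected. Choose $s_0$ with
$a+s_0^2=0$. By \eqref{pullback}, $(s_0,0)$ is in the hull of $\Pi^{-1}(E)$,
and so $(0,ts_0)\in\h E_t$. Hence the translate $E_t'=E_t-(0,ts_0)$ belongs to
$\mathscr S$ for $t$ near $0$, and $E_t'\to E$ as $t\to0$. The translation
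takes graphs over $\Delta$ to graphs over $\Delta$. It therefore suffices to
show that for almost every $t\in\overline D$, the hull $\h E_t$ contains no
holomorphic graph over $\Delta$.

Let $\mathscr G$ be the family of functions
\[
f(s)=h(a+s^2)+ts\qquad(|s|<\rho),
\]
where $|t|\leq1$ and $h$ is holomorphic on $\Delta$ with graph in $\h E_t$.
This family is uniformly bounded, and it is compact by Montel's theorem and
(F1). Note that $f'(0)=t$. Choose a plurisubharmonic $u\not\equiv-\infty$ on
$\C^2$ with $u=-\infty$ on $E$, and put $v=u\circ\Pi$. The plurisubharmonic
function
\[
v(s,w+ts)+v(s,w-ts)
\]
is $-\infty$ on $\Pi^{-1}(E_t)$. By (F2) and \eqref{pullback}, it is $-\infty$
on $\Pi^{-1}(\h E_t)$. For $f$ as above, set $w=h(a+s^2)$ and
$\psi(s)=v(s,f(s))$. Since $v$ is even in $s$, we obtain
$\psi(s)+\psi(-s)\equiv-\infty$. A subharmonic function on a disc is finite
almost everywhere unless it is identically $-\infty$. So
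$\psi\equiv-\infty$, and Lemma~\ref{slopes} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cantor}]
By Lemma~\ref{gdelta} and Proposition~\ref{nonempty}, $\mathscr S$ is nonempty
and completely metrizable. Apply Proposition~\ref{nowheredense} to each disc
with rational center and radius, and do the same with the coordinates
interchanged. Baire's theorem gives a set $E\in\mathscr S$ whose hull contains
no holomorphic graph over a disc in either coordinate axis. Every analytic
disc contains such a graph, so $\h E$ contains no analytic discs. By (F5),
there is a Cantor set $Y\subset E$ with $0\in\h Y\setminus Y$. It is small,
and $\h Y\subset\h E$. Its Hausdorff dimension is exactly one, because a
compact set of length zero is polynomially convex. Both coordinate projections
of $Y$ have area zero, so the Hartogs--Rosenthal theorem puts $\bar z$ and
$\bar w$ in $R(Y)$. Hence $R(Y)=C(Y)$.
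\end{proof}

\section{Results for general compact spaces}\label{secgeneral}

\begin{definition}
A compact set $L\subset\C^N$ is \emph{avoidable} if the pairs $(a,b)$ for
which the line segment $[a,b]$ misses $L$ are dense in $\C^N\times\C^N$.
\end{definition}

The object of this section is the following result.

\begin{theorem}\label{extension}
Let $N$ and $K$ be as in Theorem~\ref{main1}, and let $Y\subset\C^N$ be a
Cantor set such that $\h Y$ is avoidable. Then there is a set $X\subset\C^N$
homeomorphic to $K$ such that
\[
X\cap\h Y=Y,\qquad \h X=X\cup\h Y,\qquad
P(X)=\{f\in C(X):f|Y\in P(Y)\}.
\]
\end{theorem}

We begin by putting $K$ in a convenient position. The first lemma is a form of
the embedding theorem of Yaki Sternfeld \cite{Stern} for products of dendrites
and an interval (see also \cite{Bowers}). We include a proof of the form we
need.

\begin{lemma}\label{sternfeld}
If $K$ is a compact metric space of dimension at most $d$, where $d\geq1$,
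then $K$ embeds in $\R\times Z$ for some compact $Z\subset\C^d$ with
$P(Z)=C(Z)$.
\end{lemma}

\begin{proof}
In this proof a \emph{tree} is a connected finite union of nondegenerate
segments in $\C$ that contains no simple closed curve. Let $\mathscr D_0$ be
the set of $f\in C(K)$ whose range lies in a tree, and let $\mathscr D$ be its
closure. The functions $f\in\mathscr D$ such that $\bar f$ is a uniform limit
of polynomials in $f$ form a $G_\delta$, and it contains $\mathscr D_0$ by
Lavrentiev's theorem. So for a generic
$(x,f_1,\ldots,f_d)\in C(K,\R)\times\mathscr D^d$, the set
$Z=\prod f_j(K)$ satisfies $P(Z)=C(Z)$. It remains to show that a generic
tuple is injective. Countably many pairs of disjoint closed sets $K',K''$
suffice to separate the points of $K$. For each pair, the tuples under which
$K'$ and $K''$ have disjoint images form an open set, and we need only show
that this set is dense.

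Take $\vep>0$ and a tuple in which each $f_j$ has range in a tree $T_j$. By
Ostrand's theorem \cite{Ost}, $K$ is covered by $d+1$ finite families
$\mathscr C_0,\ldots,\mathscr C_d$ of closed sets of arbitrarily small
diameter, the members of each family being pairwise disjoint. Within each
family, give the members $C$ pairwise disjoint closed neighborhoods $V_C$. We
take these so small that no $V_C$ meets both $K'$ and $K''$, that $x$
oscillates by less than $\vep$ on $V_C$, and that for $C\in\mathscr C_j$ with
$j\geq1$, the set $f_j(V_C)$ lies in a tree $T_C\subset T_j$ of diameter less
than $\vep$.

Change $x$ by less than $2\vep$ so that it takes distinct constant values on
the members of $\mathscr C_0$. For $j\geq1$, attach to $T_j$ pairwise disjoint
segments $e_C$, $C\in\mathscr C_j$, of length less than $\vep$, where $e_C$
meets $T_j$ only in an end point lying in $T_C$. The tree $T_C\cup e_C$ is an
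absolute retract. So we can redefine $f_j$ in the interior of each $V_C$ to
get a continuous function that maps $V_C$ into $T_C\cup e_C$ and maps $C$ to
the free end of $e_C$. The new $f_j$ is in $\mathscr D_0$, is within $2\vep$
of the old one, and takes the value $f_j(C)$ only on $V_C$.

Suppose that a point of $K'$ and a point of $K''$ have the same image under the
new tuple. If either lies in some $C\in\mathscr C_j$ with $j\geq1$, then both
lie in $V_C$, which is impossible. So they lie in members of $\mathscr C_0$,
necessarily different ones. But then $x$ separates them.
\end{proof}

\begin{lemma}\label{position}
Let $N$ and $K$ be as in Theorem~\ref{main1}. There is a compact set $Z$ in
the unit ball of $\C^{N-1}$ with $P(Z)=C(Z)$, and there is a homeomorphic copy
of $K$ in $[0,\infty)\times Z$ that meets $\{0\}\times Z$ in a Cantor set.
\end{lemma}

\begin{proof}
We may assume that $K\subset\R\times Z$, where $Z\subset\C^{N-1}$ is the
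projection of $K$ and $P(Z)=C(Z)$. This follows from the Weierstrass theorem if
$K\subset\R^N$, and from Lemma~\ref{sternfeld} if $\dim K\leq N-1$. We may
also assume that $Z$ is uncountable. For otherwise $Z$ embeds in $\R$, so $K$
embeds in $\R^2$, and one of its two coordinate projections is uncountable and
can serve as $Z$. After a dilation, $Z$ lies in the unit ball.

The function $m(z)=\min\{x:(x,z)\in K\}$ is bounded and lower semicontinuous
on $Z$. Its graph is an uncountable Borel set and so contains a Cantor set
\cite[Theorem~13.6]{Kechris}. Thus there is a Cantor set $C\subset Z$ such that
$m|C$ is continuous. The function $m_0$ equal to $m$ on $C$ and to $\inf m$
elsewhere is upper semicontinuous, and $m_0\leq m$. By Hahn's insertion
theorem, there is a continuous $\psi$ with $m_0\leq\psi\leq m$. The map
$(x,z)\mapsto(x-\psi(z)+\dist(z,C),\,z)$ gives the required copy of $K$.
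\end{proof}

All our hull computations will rest on one local lemma. Its proof uses the
classical method of localizing by a Cousin problem, familiar from Rossi's local
maximum principle \cite{Rossi}. By a \emph{box} we mean a set
$U=\Delta\times B$, where $\Delta\subset\C$ is an open disc and
$B\subset\C^{N-1}$ is an open ball. Its \emph{wall} is
$\overline\Delta\times\partial B$, and its \emph{slices} are the sets
$\{\zeta\}\times B$ with $\zeta\in\Delta$. For a real-valued continuous
function $\chi$ with compact support in $\Delta$, let $\chi_U$ be the function
equal to $\chi(z_1)$ on $U$ and to $0$ elsewhere. It is continuous off the
wall. We write $z_1(E)$ for the projection of a set $E$ to the first
coordinate.

\begin{lemma}\label{local}
Let $E\subset\C^N$ be compact, let $U=\Delta\times B$ be a box whose wall
misses $\h E$, and let $\Gamma\subset\C$ be a compact set of area zero,
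possibly empty, that contains $z_1(E\cap U)$. Suppose that $H=z_1(\h E\cap U)$
contains no component of $\Delta\setminus\Gamma$. Then the following hold.
\begin{enumerate}
\item[(i)] $H\subset\Gamma$.
\item[(ii)] Each function $\chi_U$ belongs to $P(\h E)$.
\item[(iii)] Let $\mu$ be a representing measure on $E$ for $x\in\h E$. If
$x\in U$, then $\mu$ is carried by the slice through $x$. If $x\notin U$, then
$\mu(U)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be a Stein neighborhood of $\h E$ that misses the wall. Then
\[
V=\{(z,\zeta)\in(\Omega\cap U)\times\Delta:z_1=\zeta\}
\]
is closed in the Stein manifold $\Omega\times\Delta$. Solving an additive
Cousin problem gives a function $m$, holomorphic on
$(\Omega\times\Delta)\setminus V$, such that $m-1/(z_1-\zeta)$ extends
holomorphically to $(\Omega\cap U)\times\Delta$. With $1_U$ the indicator
function of $U$, write
\[
m(z,\zeta)=\frac{1_U(z)}{z_1-\zeta}+r(z,\zeta),
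\]
the first term being $0$ for $z\notin U$. For each $z\in\Omega$, the function
$r(z,\cdot)$ is holomorphic on $\Delta$. Moreover, $r$ is locally bounded on
$\Omega\times\Delta$. This is clear near $V$ and where $z_1\neq\zeta$. At every
other point $z\notin\overline U$, so $r=m$ nearby. The set $H$ is closed in
$\Delta$, and for $\zeta\in\Delta\setminus H$ the Oka--Weil theorem gives
$m(\cdot,\zeta)\in P(\h E)$.

If (i) fails, then some component of $\Delta\setminus\Gamma$ meets $H$ without
being contained in it. So there are points $\zeta_j\in\Delta\setminus H$
converging to a point $\zeta_0\in H\setminus\Gamma$. The functions
$m(\cdot,\zeta_j)\in P(\h E)$ are then uniformly bounded on $E$, but they are
unbounded at a point of $\h E\cap U$ over $\zeta_0$. This is impossible.

For (ii), let $\eta$ be a complex measure on $\h E$ that annihilates
$P(\h E)$, and let $\nu$ be the image of $\eta|U$ under $z_1$. By (i), for
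$\zeta\in\Delta\setminus\Gamma$ we have
\[
\int\frac{d\nu(\lambda)}{\lambda-\zeta}=-\int r(z,\zeta)\,d\eta(z).
\]
The right side is holomorphic on $\Delta$, and $\Gamma$ has area zero. Applying
$\partial/\partial\bar\zeta$ in the sense of distributions shows that $\nu=0$
on $\Delta$. So $\int\chi_U\,d\eta=0$, and (ii) follows from the Hahn--Banach
theorem.

By (ii), $\int(\chi_U-\chi_U(x))^2\,d\mu=0$. Thus every $\chi_U$ equals
$\chi_U(x)$ on the support of $\mu$, and this gives (iii).
\end{proof}

For the rest of the section, $Y$ is as in Theorem~\ref{extension} and
$L=\h Y$. We construct a tree whose ends are the points of $Y$. Fix a
homeomorphism of $Y$ with $\{0,1\}^{\mathbb N}$. For each finite binary word
$s$, including the empty word, let $|s|$ be its length and $Y_s$ the
corresponding cylinder set. Let $s^-$ be $s$ with its last letter deleted. For
the empty word, let $s^-$ be an extra index $*$. Choose a point $a_*\in\C^N$
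and points $a_s$ with $\dist(a_s,Y_s)<2^{-|s|}$ so that:
\begin{itemize}
\item each segment $\sigma_s=[a_{s^-},a_s]$ misses $L$;
\item any four of the points are affinely independent over $\R$;
\item no three of the points lie on a complex line, and no three have first
coordinates lying on a real line.
\end{itemize}
These are countably many dense open conditions on a countable product of open
subsets of $\C^N$, so the choice is possible by Baire's theorem.

Two of the segments can meet only in a common end point. The complex lines
$\ell_s\supset\sigma_s$ are distinct, and $z_1$ is injective on each of them.
Put $T=\bigcup\sigma_s$, and for $p\in T$ let $T_p$ be the union of the
segments, at most three in number, that contain $p$. Then $z_1$ is injective on
$T_p$. Each neighborhood of $Y$ contains all but finitely many of the segments,
so $Q_0=L\cup T$ is compact.

\begin{lemma}\label{tree}
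The set $Q_0$ is polynomially convex.
\end{lemma}

\begin{proof}
Suppose that $G=\h Q_0\setminus Q_0$ is nonempty, and let $x\in G$. Choose a
polynomial $q$ with $|q(x)|>1>\|q\|_L$. Only finitely many words $s$ have
$\|q\|_{\sigma_s}>1$. Let $\Lambda$ be the union of the corresponding lines
$\ell_s$. If a polynomial $f$ vanishes on $\Lambda$, then the functions $fq^k$
are uniformly bounded on $Q_0$, and so $f=0$ on $\h Q_0\cap\{|q|>1\}$. Thus,
near $x$, the set $\h Q_0$ lies in finitely many of the lines $\ell_s$ through
$x$. As $z_1$ is injective on these lines, there are arbitrarily small boxes
$U=\Delta\times B$ centered at $x$ that miss $Q_0$ and whose walls miss
$\h Q_0$. Conclusion (i) of Lemma~\ref{local} fails for $\Gamma=\emptyset$.
Therefore
\begin{equation}\label{open}
z_1(G\cap U)=\Delta.
\end{equation}

In particular, $G$ is an uncountable subset of $\bigcup\ell_s$. So for some
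$s$, it meets the set $\ell^*$ of points of
$\ell_s\setminus(L\cup\sigma_s)$ that lie on no other line $\ell_{s'}$. The
set $G\cap\ell^*=\h Q_0\cap\ell^*$ is closed in $\ell^*$, and by \eqref{open}
it is also open in $\ell^*$. Now $L\cap\ell_s$ is polynomially convex and so
does not separate the plane $\ell_s$. Neither does $\sigma_s$, and these two
compact sets are disjoint. Hence $\ell_s\setminus(L\cup\sigma_s)$ is a
connected open subset of $\ell_s$. The set $\ell^*$ is obtained from it by
deleting countably many points and is therefore connected too. So $G$ contains
the unbounded set $\ell^*$, a contradiction.
\end{proof}

Next we thicken the tree. For $p\in T$, choose a box $U_p=\Delta_p\times B_p$
centered at $p$, of diameter less than $\frac12\dist(p,L)$, whose closure meets
only the segments containing $p$ and whose wall misses $T_p$. (Choose $B_p$
first, and then take $\Delta_p$ much smaller.) Put $\Gamma_p=z_1(T_p)$. Select
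a point $\zeta$ in each of the finitely many components of
$\Delta_p\setminus\Gamma_p$, and let $O_p$ be the union of the wall of $U_p$
and the selected sets $\{\zeta\}\times\overline B_p$. Then $O_p$ is compact and
misses $Q_0$. Cover each segment by finitely many boxes $U_p$ centered on it.
From now on, $p$ ranges only over the centers of these boxes. Each neighborhood
of $L$ contains all but finitely many of the boxes.

Let $\overline{\mathbb B}$ be the closed unit ball of $\C^{N-1}$, and consider
tubes
\[
M_s=\sigma_s+(\{0\}\times\vep_s\overline{\mathbb B}),\qquad
M=\bigcup_s M_s.
\]
We always require that $2\vep_s$ be less than the distance from $\sigma_s$ to
the union of the following sets: $L$, the segments disjoint from $\sigma_s$,
all the $O_p$, and the $\overline U_p$ with $p\notin\sigma_s$. This union is
compact and misses $\sigma_s$, so the distance is positive. Then $\vep_s\to0$
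as $|s|\to\infty$, and $L\cup M$ is a compact set that misses every $O_p$.

For $t\in T$, let $M(t)=t+(\{0\}\times\vep\overline{\mathbb B})$, where $\vep$
is the largest $\vep_s$ with $t\in\sigma_s$. These balls have union $M$ and
miss $L$. They are pairwise disjoint, because disjoint segments have disjoint
tubes and $z_1$ is injective on the union of two segments that meet. If $M(t)$
meets $U_p$, then $t\in T_p$, and $M(t)\subset U_p$ since $M(t)$ misses the
wall. Consequently:
\begin{enumerate}
\item[(A)] Boxes that cover $\sigma_s$ also cover $M_s$. The intersection of a
slice of $U_p$ with $L\cup M$ is empty or is one of the balls $M(t)$.
\item[(B)] If $E\subset L\cup M$ is compact and $\h E$ misses $O_p$, then
Lemma~\ref{local} applies to $E$, $U_p$, and $\Gamma_p$.
\end{enumerate}

\begin{lemma}\label{tube}
The numbers $\vep_s>0$ can be chosen so that $L\cup M$ is polynomially convex.
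\end{lemma}

\begin{proof}
Enumerate the words as $s_1,s_2,\ldots$, and put $Q_k=Q_{k-1}\cup M_{s_k}$. We
choose the radii one at a time so that each $Q_k$ is polynomially convex,
starting from Lemma~\ref{tree}. Suppose that $Q_{k-1}$ is polynomially convex,
and consider finitely many of the boxes $U_p$ that cover $\sigma_{s_k}$. The
set $Q_{k-1}$ contains $\sigma_{s_k}$ and misses the corresponding sets $O_p$.
By (F1), $\h Q_k$ misses them too for all sufficiently small $\vep_{s_k}$. Let
$x\in\h Q_k$, and let $\mu$ be a representing measure for $x$ on $Q_k$. We use
(A), (B), and Lemma~\ref{local}(iii). If $x$ is in one of these boxes, then
$\mu$ is carried by the intersection of $Q_k$ with a slice. That intersection
is a closed ball or a point, so $x\in Q_k$. If $x$ is in none of the boxes,
then $\mu(M_{s_k})=0$, so $x\in\h Q_{k-1}=Q_{k-1}$. Thus $Q_k$ is polynomially
convex.

Once $Q_k$ is fixed, choose a compact polynomially convex neighborhood $V_k$ of
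$Q_k$ lying within distance $1/k$ of $Q_k$, and require all later tubes to lie
in $V_k$. This is possible because $T\subset Q_k$, and it places only finitely
many further conditions on each radius. Then $L\cup M=\bigcap V_k$, which is
polynomially convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{extension}]
Fix the radii given by Lemma~\ref{tube}. Take $K\subset[0,\infty)\times Z$ as
in Lemma~\ref{position}, and write its points as $(h,z)$. Let $J$ be the Cantor
set $K\cap\{h=0\}$. Choose a homeomorphism $\tau:J\to Y$, and put
$J_s=\tau^{-1}(Y_s)$.

There are numbers $c_0>c_1>\cdots$ decreasing to $0$ and compact sets $K_s$,
with $K_\emptyset=K$, such that the sets $K_s$ with $|s|=n$ partition
$K\cap\{h\leq c_n\}$ and
\[
K_s\cap J=J_s,\qquad K_{s0}\cup K_{s1}\subset K_s.
\]
Indeed, take $c_0>\max_K h$. Given $K_s$, the sets $J_{s0}$ and $J_{s1}$ have
disjoint open neighborhoods, and by compactness these cover
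$K_s\cap\{h\leq c\}$ for all small $c>0$. This gives the next stage.

Extend $\tau$ to $K$ by setting, for $|s|=n$,
\[
\tau(h,z)=a_s+\frac{h-c_{n+1}}{c_n-c_{n+1}}\,(a_{s^-}-a_s)
\quad\text{on }K_s\cap\{c_{n+1}\leq h\leq c_n\}.
\]
The formulas agree where they overlap and define a continuous map of
$K\setminus J$ into $T$. The map $\tau$ is continuous at the points of $J$ as
well, because $K_s$ is a neighborhood of $J_s$ in $K$ and
$\diam\tau(K_s)\to0$ as $|s|\to\infty$. Since the segments meet only at common
end points, the value $\tau(h,z)$ determines $h$.

Choose a continuous function $\delta$ on $[0,c_0]$ with $\delta(0)=0$ and
$0<\delta\leq\min_{|s|=n}\vep_s$ on $[c_{n+1},c_n]$. Define
\[
F(h,z)=\tau(h,z)+(0,\delta(h)z),\qquad X=F(K).
\]
The continuous map $F$ takes $J$ homeomorphically onto $Y$. If $h>0$, then
$F(h,z)$ lies in the ball $M(\tau(h,z))$. These balls are disjoint and miss
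$L$. So $F(h,z)$ determines $\tau(h,z)$, hence $h$, and hence $z$. Thus $F$ is
an embedding, $X\subset L\cup M$, and $X\cap L=Y$. Each nonempty set
$X_t=X\cap M(t)$ is a translate of a dilate of a closed subset of
$\{0\}\times Z$. Hence $P(X_t)=C(X_t)$, and in particular $X_t$ is
polynomially convex.

By Lemma~\ref{tube}, $\h X\subset L\cup M$. So by (B), Lemma~\ref{local}
applies to $X$ and every $U_p$. A point of $\h X\cap M$ lies in some $U_p$. By
(A) and Lemma~\ref{local}(iii), it lies in the hull of some $X_t$, and hence in
$X$. Therefore $\h X=X\cup L$.

Finally, all the real-valued functions $\chi_{U_p}$ belong to $P(X)$. One of
their common level sets in $X$ is $Y$, and each of the others lies in some
$X_t$. The description of $P(X)$ now follows from (F4).
\end{proof}

\begin{corollary}\label{transfer}
Let $X$ and $Y$ be as in Theorem~\ref{extension}. Then
$\h X\setminus X=\h Y\setminus Y$, and the following hold.
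\begin{enumerate}
\item[(i)] If $\h Y$ contains no analytic discs, then neither does $\h X$.
\item[(ii)] If $R(Y)=C(Y)$, then $R(X)=C(X)$.
\item[(iii)] If $\h Y=h_r(Y)$, then $\h X=h_r(X)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion is immediate. For the rest we argue as in
\cite[Section~4]{IzzoT}. An analytic disc in $\h X$ that is not contained in
$\h Y$ has a subdisc in $X\setminus Y$. This is impossible, because the
real-valued functions in $P(X)$ separate the points of $X\setminus Y$. This
proves (i).

For (ii), let $f\in C(X)$. By hypothesis and Tietze's theorem, $f$ is uniformly
approximable by functions $f_1\in C(X)$ with $f_1|Y=p/q$, where $p$ and $q$ are
polynomials and $q$ has no zeros on $Y$. As $Y$ is a Cantor set, $q|Y$ has a
continuous logarithm and so extends to a zero-free function
$\tilde q\in C(X)$. Both $\tilde q$ and $f_1\tilde q$ agree with polynomials on
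$Y$, so they belong to $P(X)$. Their quotient $f_1$ is therefore in $R(X)$.

For (iii), note that $\h X=X\cup h_r(Y)\subset h_r(X)$.
\end{proof}

\section{Proofs of Theorems~\ref{main1} and~\ref{main2}}\label{secproofs}

A compact subset of a complex hyperplane is avoidable. Also, the hulls of a set
in $\C^m$ do not change when $\C^m$ is regarded as a subspace of $\C^N$. So it
is enough to check avoidability in the lowest dimension concerned.

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $Y\subset\C^2$ be the Cantor set of Theorem~\ref{cantor}. By (F2), there is
a plurisubharmonic $u\not\equiv-\infty$ with $u=-\infty$ on $\h Y$. The pairs
$(a,b)$ with $a\neq b$ and $u(a)>-\infty$ are dense. For such a pair, the
complex line through $a$ and $b$ meets $\h Y$ in a compact polar set, which has
length zero. Hence almost every real line in this complex line that is parallel
to $[a,b]$ misses $\h Y$. So $\h Y$ is avoidable. Regard $Y$ as a subset of
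$\C^N$, and apply Theorem~\ref{extension} and parts (i) and (ii) of
Corollary~\ref{transfer}.
\end{proof}

Corollary~\ref{curves} is the case in which $N=2$ and $K$ is an interval or a
circle.

For Theorem~\ref{main2} we use the following result of Izzo. In his
terminology, he constructs a Cantor set in $\C^3$ whose $2$-rational hull, and
hence whose $2$-polynomial hull, has interior.

\begin{theorem}[{\cite[Sections~3 and~6]{IzzoS}}]\label{twohull}
There are a Cantor set $\Sigma\subset\C^3$ and a point $x_0\notin\Sigma$ such
that, for each polynomial $p$ with $p(x_0)=0$, the point $x_0$ lies in the
polynomial hull of $\Sigma\cap p^{-1}(0)$.
\end{theorem}

Izzo extracts from $\Sigma$ a Cantor set with equal hulls by adapting a
construction of Julien Duval and Levenberg \cite{DL}. We repeat that argument,
since we also need to see that the hull is avoidable.

\begin{proof}[Proof of Theorem~\ref{main2}]
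Let $p_1,p_2,\ldots$ be the polynomials on $\C^3$ with coefficients in
$\mathbb Q+i\mathbb Q$ that do not vanish at $x_0$. Put $H_0=\emptyset$.
Suppose that $H_{j-1}$ is a polynomially convex compact set not containing
$x_0$. Choose a polynomial $q$ with $q(x_0)=1$ and $|q|<1$ on $H_{j-1}$. For
large $k$, the polynomial $f_j=\frac12-p_jq^k/p_j(x_0)$ has negative real part
at $x_0$ and positive real part on $H_{j-1}\cup p_j^{-1}(0)$. Set
\[
H_j=\h\Sigma\cap\{\re f_j\geq0\},\qquad E_j=\Sigma\cap\{\re f_j\leq0\}.
\]
Then $H_j$ is polynomially convex and omits $x_0$, so the induction continues.
The sets $E_j$ decrease, and $p_j$ has no zeros on
$\h E_j\subset\{\re f_j\leq0\}$. Also $x_0\in h_r(E_j)$. For otherwise some
polynomial $p$ vanishes at $x_0$ but nowhere on $E_j$. Then $\re f_j>0$ on
$\Sigma\cap p^{-1}(0)$, and Theorem~\ref{twohull} gives $\re f_j(x_0)>0$, which
is false. By (F1) and (F5), $\bigcap E_j$ contains a Cantor set $Y$ with
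$x_0\in\h Y\setminus Y$. No $p_j$ vanishes on $\h Y$.

In particular, $\h Y$ misses a dense set of complex hyperplanes. Since every
segment lies in a complex hyperplane, $\h Y$ is avoidable. Each coordinate
function omits a dense set of values on $\h Y$, so $\h Y$ contains no analytic
discs. Equality of the hulls follows as in \cite{DF}. Namely, let $p$ be a
polynomial with $|p|>\vep>0$ on $Y$. It is a uniform limit on $\h Y$ of
polynomials $p_j$ with $|p_j|\geq\vep$ on $Y$. Since $1/p_j\in P(\h Y)$, we have
$|p_j|\geq\vep$ on $\h Y$, and so $p$ has no zeros on $\h Y$. Thus
$\h Y=h_r(Y)$. Now regard $Y$ as a subset of $\C^N$, and apply
Theorem~\ref{extension} and parts (i) and (iii) of Corollary~\ref{transfer}.
\end{proof}

\section{Sharpness and open questions}\label{secsharp}

The restriction $N\geq2$ in Theorem~\ref{main1} is necessary, since Cantor sets
and arcs in the plane are polynomially convex. The hypothesis
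$\dim K\leq N-1$ cannot be relaxed to $\dim K\leq N$ in either
Theorem~\ref{main1} or Theorem~\ref{main2}. Indeed, by the van Kampen--Flores
theorem \cite[Chapter~5]{Mat}, the $N$-skeleton of a $(2N+2)$-simplex does not
embed in $\C^N$ at all. The next result shows that $\R^N$ cannot be replaced by
$\R^{N+1}$ in Theorem~\ref{main1}.

\begin{prop}\label{cell}
If $X\subset\C^N$ is compact and $R(X)=C(X)$, then $X$ contains no homeomorphic
copy of the closed unit ball $B$ of $\R^{N+1}$.
\end{prop}

\begin{proof}
Regard the sphere $S=\partial B$ as a subset of $\C^{N+1}$. The form
\[
\omega=\Bigl(\sum_{j=0}^N x_j^2\Bigr)^{-(N+1)/2}
\sum_{j=0}^N(-1)^jx_j\bigwedge_{k\neq j}dx_k
\]
is holomorphic and closed near $S$, and $\int_S\omega\neq0$. Being a compact
subset of $\R^{N+1}$, the sphere is polynomially convex. By (F1) and the
Oka--Weil theorem, there is an $\vep>0$ such that $\omega$ is a uniform limit,
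on the $\vep$-neighborhood of $S$, of holomorphic $N$-forms $\omega_j$ with
polynomial coefficients.

Suppose that $e:B\to X$ is an embedding. Extend $e^{-1}$ continuously to $X$.
Since $R(X)=C(X)$, there are a neighborhood $\Omega$ of $X$ and a holomorphic
map $f:\Omega\to\C^{N+1}$ with $|f(e(x))-x|<\vep$ on $B$. Approximating $e$, we
get a smooth map $\tilde e:B\to\Omega$ satisfying the same inequality. The
linear homotopy from $f\circ\tilde e|S$ to the inclusion stays in the
$\vep$-neighborhood of $S$, so
\[
\int_S(f\circ\tilde e)^*\omega=\int_S\omega\neq0.
\]
But $f^*\omega_j$ is a holomorphic $N$-form on an open subset of $\C^N$ and is
therefore closed. By Stokes' theorem, $\int_S(f\circ\tilde e)^*\omega_j=0$.
Letting $j\to\infty$ gives a contradiction.
\end{proof}

Thus, for every compact set $K\subset\R^n$ with nonempty interior,
$\max\{n,2\}$ is exactly the least $N$ for which the conclusion of
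Theorem~\ref{main1} holds.

Theorem~\ref{main2} leaves one value of $N$ undecided.

\begin{question}
Does Theorem~\ref{main2} hold for $N=2$?
\end{question}

An affirmative answer would settle Izzo's question \cite[Section~6]{IzzoT} of
whether a Cantor set in $\C^2$ can have equal and nontrivial polynomial and
rational hulls. In the other direction, by Corollary~\ref{transfer} it would be
enough to find one such Cantor set whose hull is avoidable and contains no
analytic discs.

Apart from uncountability, the only property of $K$ used in our proofs is that
it embeds in $\R\times Z$ for some $Z\subset\C^{N-1}$ with $P(Z)=C(Z)$. This
property implies that the Banach algebra $C(K)$ has $N$ generators.

\begin{question}
Let $N\geq2$. Does the conclusion of Theorem~\ref{main1} hold for every
uncountable compact space $K$ such that $C(K)$ has $N$ generators?
\end{question}

\end{document}
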